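\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\DEX}{DEX}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\al}{al}
\DeclareMathOperator{\im}{im}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Permutations with prescribed excedances and descents:\\
Families over Finite Fields\\ and Hall--Littlewood Multinomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ocneanu showed that the permutations with given positions over, on and under the diagonal correspond to ordered lists of bicolored sets, called families. We give a bijection between the same objects which also preserves the descent set.

We also prove a graded form of the count. Some positions may be left unconstrained, descents may be imposed, and each permutation is weighted by an affine length. Partitions into families are replaced by nilpotent matrices over a finite field.

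Summing over colorings gives explicit positive Hall--Littlewood expansions. These prove the Schur positivity conjecture of Liao and Zhu and, through their formulae, the Schur positivity of $\Theta_{e_b}\Theta_{e_a}\nabla e_k$ at $t=0$. The bijection leads to an answer to a question of Liao on Stembridge codes.
\end{abstract}

\section{Preintroduction}

A {\bf family}, in the sense of Ocneanu \cite{O}, is a finite set of integers which, read increasingly, consists of one or more blues followed by one or more reds. The blues stand for positions at which a permutation is over the diagonal, and the reds for positions at which it is under the diagonal.

We shall look at families in two ways. In the first, a family grows by receiving new largest elements, and is either open or closed to them. Remembering which families are open lets us follow the descents of a permutation.

In the second, a family is a Jordan block: each member is sent to the preceding one, and the smallest member to zero. A partition into families is then a nilpotent matrix. The conditions which define families make sense for matrices over a finite field, and counting those matrices lets us follow the length of a permutation together with its descents.

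\section{Introduction}

The main counting theorem of \cite{O} says that the permutations with prescribed positions over and under the diagonal are as many as the ordered lists of families on those positions. It gives additive multinomial formulae for derangements and Eulerian numbers. A decomposition of derangements of the same kind had been found by Kim and Zeng \cite{KZ}.

Descents have been added to such formulae when only the \emph{number} of excedances is fixed. This was done by Shareshian and Wachs \cite{SW} and by Foata and Han \cite{FH}. Recently Liao and Zhu \cite{LZ} added a grading by affine length, for bicolored permutations. They identified the resulting functions with Theta operator expressions from Macdonald theory, and conjectured that they are Schur positive.

We shall keep the excedance \emph{set}, the descent set and the length at the same time. Theorem \ref{bij} is a bijection which preserves the first two. Theorem \ref{main} is a count which involves all three and allows unconstrained positions. Each of them contains the counting theorem of \cite{O}. Theorem \ref{HL} is the multinomial formula which results, and it proves the conjecture.

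\subsection{The dining room metaphor}
Guests arrive in numerical order at a row of tables, and each waiter serves one open table. A blue guest either brings a new waiter, who sets a new table, or goes to a waiter already there. If a red guest sits at that waiter's table, the waiter closes it and sets a new one just to its left. A red guest joins an open table, and may close it and send its waiter home. The final seating turns out to determine the whole evening. Two consecutive guests of the same color form a descent exactly when the second sits at a table to the left of the first.

\section{Main theorem: permutations with prescribed colors and descents}

We write $\overline n=\{1,\dots,n\}$, with $n\ge1$, and
$$[m]=\frac{q^m-1}{q-1},\qquad z=q^{-1},\qquad (z)_m=(1-z)\cdots(1-z^m).$$
Thus $|GL_m(\mathbb F_q)|=q^{m^2}(z)_m$. The Gaussian binomial $\qb mj$ is taken in $q$, and is zero unless $0\le j\le m$.

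\subsection{Registries and their descents}

For a permutation $\sigma$ of $\overline n$, color $i$ {\bf blue}, {\bf black} or {\bf red} according as $\sigma(i)>i$, $\sigma(i)=i$ or $\sigma(i)<i$. Let $\Des\sigma=\{i:\sigma(i)>\sigma(i+1)\}$. We color positions; the statement of \cite{O}, which colors values, is obtained by inverting $\sigma$.

A {\bf registry} on $\overline n$ is a sequence $(F_1,\dots,F_\ell)$ of disjoint families in $\overline n$. The unused elements are {\bf singlets} and are colored black. The {\bf address} of $i$ is $j$ if $i\in F_j$, and $0$ if $i$ is a singlet. Order the colors by red $<$ black $<$ blue. We call $i$ a {\bf descent of the registry} if the pair (color, address) of $i$ is lexicographically larger than that of $i+1$.

\subsection{Jokers, shifts and length}

For the graded count we omit black and introduce {\bf jokers}, which are unconstrained positions. A {\bf coloring} is a map $c:\overline n\to\{0,1,2\}$, where $0$ is blue, $1$ is joker and $2$ is red. Throughout, there are $b$ blues, $k$ jokers and $a$ reds. A family may now also consist of any number of blues, then one joker, then any number of reds.

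Let $s\in\{0,-1\}$ be a {\bf shift}. When $s=-1$ we always assume $k\ge1$. A permutation $\sigma$ {\bf fits} $c$ if $\sigma(i)>i$ for every blue $i$, and
\begin{itemize}
\item for $s=0$: $\sigma(i)<i$ for every red $i$;
\item for $s=-1$: $\sigma(i)\le i$ for every red $i$, and $\sigma^{-1}(1)$ is a joker.
\end{itemize}

Let $\hat\sigma$ be the word which lists the values of $\sigma$ at the reds, then at the jokers, then at the blues, each from left to right. With $f(i)=\sigma(i)+nc(i)$, put
$$\DEX(\sigma,c)=\{i:f(i)>f(i+1)\},\qquad \al(\sigma,c)=\inv c+\inv\hat\sigma .$$
The length of the affine permutation with window $f$ is $\sum_{i<j}|\lfloor (f(j)-f(i))/n\rfloor|$. Comparing pair by pair shows that it equals $ab+\al(\sigma,c)$. Thus $\al$ is the alignment number of \cite{LZ}.

\subsection{Linear partitions}

A {\bf linear partition} for $c$ is an $n\times n$ matrix $T$ over $\mathbb F_q$ such that
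\begin{itemize}
\item[(i)] $T_{ij}=0$ unless $i<j$ and either $i$ is blue or $j$ is red;
\item[(ii)] $\im T$ contains the blue basis vectors;
\item[(iii)] the red columns are linearly independent modulo the span of the other columns.
\end{itemize}
Let $\ell(T)=\dim\ker T$. The $0/1$ matrices of this kind with at most one $1$ in each row and column are the partitions of $\overline n$ into families, and $\ell(T)$ is then the number of families. The $\ell!$ orders of the families are replaced by the weights
$$w_0(\ell)=q^{-k\ell}\,|GL_\ell(\mathbb F_q)|,\qquad w_{-1}(\ell)=q^a\frac{[k]}{[\ell]}\,w_0(\ell).$$

\section{The main counting theorems}

\begin{thm}\label{bij}
There is an explicit bijection from the permutations of $\overline n$ to the registries on $\overline n$ which preserves the color of every element and the descent set.
\end{thm}

\begin{thm}\label{main}
Fix a coloring $c$, a shift $s$ and a prime power $q$. Cut $\overline n$ into intervals, each of one color, of sizes $m_1,\dots,m_p$. Then
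$$\sum_\sigma q^{\inv\hat\sigma}=\frac{q^{\binom n2+ab-(a+b)n}}{(z)_{m_1}\cdots(z)_{m_p}}\sum_T w_s(\ell(T)).$$
Here $\sigma$ runs over the permutations which fit $c$ and decrease on each interval, and $T$ runs over the linear partitions for $c$ with $T_{ij}=0$ whenever $i,j$ lie in the same interval.
\end{thm}

Take intervals of size one and $s=0$. We shall see that at $q=1$ the theorem says that the permutations which fit $c$ are as many as the ordered partitions of $\overline n$ into families colored by $c$. With no jokers this is the theorem of \cite{O}, since prescribed fixed points can be deleted.

\medskip
{\bf An example.} Let $1,3$ be blue and $2,4,5$ red, as in \cite{O}. Our bijection is
$$\begin{array}{cccccc}
21534&31524&41523&51423&41532&51432\\
(12)(345)&(345)(12)&(124)(35)&(34)(125)&(125)(34)&(35)(124).
\end{array}$$
In both rows the first four entries have descent set $\{1,3\}$ and the last two have $\{1,3,4\}$.

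Now let $1,2$ be blue and $3,4$ red, with $s=0$. The fitting permutations $3412$, $4312$, $3421$, $2413$, $4321$ have $\inv\hat\sigma=0,1,1,1,2$. There are $q^3(q-1)^3$ linear partitions with $\ell=1$, and $|GL_2(\mathbb F_q)|$ with $\ell=2$. Theorem \ref{main} reads $1+3q+q^2=q+(1+q)^2$.

\section{Hall--Littlewood multinomials}

For $D\subset\overline{n-1}$, let $\mathsf F_D$ be the sum of the monomials $x_{i_1}\cdots x_{i_n}$ with $i_1\le\dots\le i_n$ and $i_j<i_{j+1}$ for $j\in D$. Let
$$G^{(s)}_{a,b,k}=\sum q^{\al(\sigma,c)}\,\mathsf F_{\DEX(\sigma,c)},$$
summed over the colorings $c$ with $a$ reds, $b$ blues and $k$ jokers, and over the $\sigma$ which fit $c$ with shift $s$.

The modified Hall--Littlewood function is
$$\widetilde H_\lambda=\sum_\nu q^{n(\lambda)}K_{\nu\lambda}(q^{-1})\,s_\nu,\qquad n(\lambda)=\sum_i(i-1)\lambda_i .$$
The Kostka--Foulkes polynomials $K_{\nu\lambda}$ have nonnegative coefficients \cite[III.6]{M}, so $\widetilde H_\lambda$ is Schur positive.

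\begin{thm}\label{HL}
For partitions $\lambda\vdash n$ and $\mu\vdash b$, denote the column lengths of $\lambda$ by $\ell=l_1\ge l_2\ge\cdots$ and those of $\mu$ by $u_1\ge u_2\ge\cdots$. Then
$$G^{(s)}_{a,b,k}=\sum_{\lambda,\mu}q^{\,\varepsilon(\lambda,\mu)-sa}\qb{\ell+s}{k+s}\qb{k}{\ell-u_1}\left(\prod_{i\ge1}\qb{u_i}{u_{i+1}}\qb{l_i-u_i}{l_i-l_{i+1}}\right)\widetilde H_\lambda,$$
where the sum is over the pairs with $u_i\le l_{i+1}$ for all $i$, and
$$\varepsilon(\lambda,\mu)=ab+k(n-\ell)-\sum_{i\ge1}l_il_{i+1}+\sum_{i\ge1}u_{i+1}(l_{i+1}-u_i).$$
In particular $G^{(s)}_{a,b,k}$ is a Schur positive symmetric function.
\end{thm}

Liao and Zhu sum $q^{\al}\mathsf F_{\DEX}$ over the permutations with $k$ barred entries and $b$ unbarred excedances. They split the sum as $\Phi_{n,k,b}=\Phi^{\rm bar}_{n,k,b}+\Phi^{\rm unb}_{n,k,b}$, according as the value $1$ is barred or not. Their bars are our jokers, so $\Phi^{\rm bar}_{n,k,b}=G^{(-1)}_{a,b,k}$ for $k\ge1$. By \cite[Theorems 1.5 and 1.7]{LZ},
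$$\Phi^{\rm bar}_{n,k,b}=q^a\,\Phi^{\rm unb}_{n,k-1,b}=q^{\binom n2-\binom{b+1}2-\binom a2}\;\omega\big(\Theta_{e_b}\Theta_{e_a}\nabla e_k\big)\big|_{t=0,\ q\to 1/q}.$$
Since $\omega$ permutes the Schur functions, Theorem \ref{HL} gives the following, which settles \cite[Conjecture 1.9]{LZ}. Their results are used nowhere else in this paper.

\begin{thm}
The functions $\Phi^{\rm unb}_{n,k,b}$, $\Phi^{\rm bar}_{n,k,b}$ and $\Phi_{n,k,b}$ are Schur positive. So is $\Theta_{e_b}\Theta_{e_a}\nabla e_k|_{t=0}$, for all $a,b\ge0$ and $k\ge1$.
\end{thm}

\subsection{Combinatorial interpretation}

The parts of $\lambda$ are the sizes of the families, and the parts of $\mu$ are their numbers of blues. At $q=1$ we have $\widetilde H_\lambda=h_\lambda$, in which $x_1\cdots x_n$ has coefficient $n!/\prod\lambda_i!$. For $s=k=0$ we recover in this way the multinomial formula of \cite{O} for derangements. As there, a shift replaces $\ell!$ by $(\ell+s)!$.

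\subsection{Examples}

The seven derangements of $\overline4$ with two excedances give
$$G^{(0)}_{2,2,0}=\widetilde H_{22}+q\widetilde H_4=s_4+q(s_4+s_{31})+q^2s_{22}.$$
With one position of each color,
$$G^{(-1)}_{1,1,1}=q\widetilde H_{21}+q^2\widetilde H_3=qs_3+q^2(s_3+s_{21}).$$

\subsection{Comments}

Ehrenborg and Steingr\'\i msson \cite{ES} counted permutations by excedance set with an alternating sum. The grading by alignments or crossings was studied, without descents, by Williams \cite{W} and Corteel \cite{C}. Registries also describe the $h^*$-polynomial of the hypersimplex, by Kim's proof \cite{K} of a conjecture of Early and its refinement by Jiang \cite{J}. There only the number of blues is fixed.

For $q=1$ and $k=0$, Theorem \ref{HL} is due to Shareshian and Wachs \cite{SW}. For $b=0$ it is the Hall--Littlewood expansion of Haglund, Rhoades and Shimozono \cite{HRS}. For two Theta operators at $t=0$, a monomial expansion was found by Iraci, Nadeau and Vanden Wyngaerd \cite{INV}. The bijections of \cite{SW,FH} act on words with repeated letters, whereas Theorem \ref{bij} matches individual permutations. We have not found Theorems \ref{bij} and \ref{main}, or the general case of Theorem \ref{HL}, in the literature.

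Several tools are borrowed. Replacing rook placements by matrices over $\mathbb F_q$ follows Haglund \cite{H}. The commutation relation (\ref{comm}) is of the type used in the matrix ansatz \cite{DEHP}. Counting nilpotent matrices with flags in two ways is a method used, for instance, by Mellit \cite{Me}.

\section{The graded formulae. Algorithms and proofs}

{\bf The idea of the proof.} We build a permutation and a matrix from left to right. Each process is a weighted walk on pairs $(h,g)$. The two walks have the same steps at blues and jokers, and different steps at reds. A three term relation shows that this difference does not affect the total.

\subsection{The three term lemma}

On functions of two integers $h,g\ge0$ define
\begin{align*}
(Bf)(h,g)&=f(h+1,g),\\
(Vf)(h,g)&=(1-z^h)f(h-1,g)+z^hf(h,g+1),\\
(Rf)(h,g)&=z^{-h}(1-z^g)f(h,g-1),\\
(C_ef)(h,g)&=(1-z^{g-h-e})f(h,g)+z^{-h-e}(1-z^h)f(h-1,g).
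\end{align*}
Terms with a negative argument have coefficient zero. Let $E(0,g)=(z)_g$, and $E(h,g)=0$ for $h>0$. For a word $W$ in these operators, $(WE)(0,0)$ is a weighted sum over walks which start at $(0,0)$ and read $W$ from left to right. Give $V$ degree $1$, give $B$ and $R$ degree $-1$, and give $C_e$ degree $0$.

\begin{thm}\label{three} {\bf (the three term lemma)}
Let $W$ be a word in $B,V,R$ and let $f=WE$. If $g-h+\deg W\ge1$, then
$$f(h,g)=z^gf(h+1,g)+(1-z^g)f(h,g-1).$$
\end{thm}

\begin{proof}
For $f=E$ this reads $(z)_g=(1-z^g)(z)_{g-1}$ if $h=0$, and $0=0$ otherwise. Assume the statement for $f$. For $Bf$ it is the relation for $f$ at $(h+1,g)$. For $Rf$ it is the relation for $f$ at $(h,g-1)$ multiplied by $z^{-h}(1-z^g)$, and it is trivial if $g=0$. For $Vf$, expand the left side by the relations for $f$ at $(h-1,g)$ and $(h,g+1)$. Both sides then equal
$$(1-z^h)(1-z^g)f(h-1,g-1)+(z^g+z^h-z^{g+h}-z^{g+h+1})f(h,g)+z^{g+h+1}f(h+1,g+1).$$
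In each case the points used satisfy the inequality for $f$.
\end{proof}

\subsection{The walk of a permutation}

We begin the proof of Theorem \ref{main}. If $1$ is red, both sums are empty, so assume that it is not. Write $I(i)$ for the interval containing $i$, and put $n'=n+s$. Let $d$ be the number of entries of $T$ not forced to vanish by (i) or by the intervals.

Rearrange the values of $\sigma$ inside each interval in all ways. We obtain exactly the fitting permutations with $\sigma(i)>\max I(i)$ for blue $i$ and $\sigma(i)<\min I(i)-s$ for red $i$. Each interval occupies consecutive places in $\hat\sigma$, so the sum $Z$ of $q^{\inv\hat\sigma}$ over this larger set satisfies
\begin{equation}\label{Z}
(1-z)^nZ=(z)_{m_1}\cdots(z)_{m_p}\sum_\sigma q^{\inv\hat\sigma}.
\end{equation}
Let $\tau=\hat\sigma$ if $s=0$. If $s=-1$, let $\tau$ be $\hat\sigma$ with the entry $1$ deleted. Let $Z'$ be the sum of $q^{\inv\tau}$ over the distinct words $\tau$. Then $Z=Z'$ for $s=0$. For $s=-1$ we have $Z=q^a[k]Z'$, since $1$ can be put back at any of the $k$ joker places.

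Form a word $W$ by writing, for each interval of size $m$ in turn,
$$V^mB^m\ \text{(blue)},\qquad V^m\ \text{(joker)},\qquad V^{-s}R^mV^{m+s}\ \text{(red)},$$
and deleting the first $V$ if $s=-1$. The letters $V$ stand for the values $1-s,\dots,n$ in order, and the letters $B,R$ for the blue and red positions. The conditions on $\tau$ say that each $B$ takes a later $V$, and each $R$ an earlier one.

Read $W$ from the left. Let $h$ be the number of blue positions waiting for a value, and $g$ the number of values waiting for a position. Assign weights as follows.
\begin{itemize}
\item At $B$, the position starts to wait.
\item At $V$, the value either waits, with weight $z^h$, or goes to a waiting position, with weight $(1-z)z^j$, where $j$ is the number of larger waiting positions.
\item At $R$, the position takes a waiting value, with weight $(1-z)z^{j-h}$, where $j$ is the number of larger waiting values.
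\item At the end we need $h=0$. The $g$ remaining values fill the joker places in any order, with weight $(1-z)^gz^j$, where $j$ is their number of noninversions.
\end{itemize}
Summing over the choices gives the operators $B,V,R$ and the function $E$. So the total weight is $(WE)(0,0)$, and each $\tau$ has a weight of the form $(1-z)^{n'}z^y$.

Let $N_{XY}$ be the number of pairs in $W$ of a letter $X$ and a later letter $Y$. We claim that
\begin{equation}\label{ninv}
\tbinom{n'}2-\inv\tau=y+N_{VB}+N_{RV}-N_{RB}.
\end{equation}
Consider a noninversion $v<v'$ of $\tau$.

\textbf{Case (A).} $v'$ belongs to a blue position $i$. If $i$ is waiting when $v$ is read, the pair is counted by the exponent at that step. Otherwise $v$ is read before $i$. Every value read before $i$ gives such a noninversion, and these pairs make up $N_{VB}$.

\textbf{Case (B).} $v$ belongs to a red position $i$, and $v'$ does not belong to a blue one. If $v'$ is waiting when $i$ is read, it is counted by $j$. Otherwise $v'$ is any value read after $i$ which does not go to a blue. The number of those is the number of later $V$'s, minus the number of later $B$'s, minus $h$.

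\textbf{Case (C).} Both values are at joker places. The pair is counted at the end.

This proves (\ref{ninv}). Next, from the definitions,
$$N_{VB}=\sum_{i\ \rm blue}(\max I(i)+s),\qquad N_{RV}=\sum_{i\ \rm red}(n'+1-\min I(i)),$$
$$d=\sum_{i\ \rm blue}(n-\max I(i))+\sum_{i\ \rm red}(\min I(i)-1)-(ab-N_{RB}).$$
Hence $N_{VB}+N_{RV}-N_{RB}=(a+b)n'-ab-d$, and
\begin{equation}\label{perm}
(WE)(0,0)=(1-z)^{n'}z^{\binom{n'}2+ab-(a+b)n'+d}\,Z'.
\end{equation}

\subsection{The walk of a matrix}

Choose the $d$ free entries of $T$ uniformly at random, column by column. Suppose that $e$ columns of the current interval have been chosen. Let $M$ be the span of the basis vectors of the earlier intervals, and $N$ the span of the blue ones among them. The next column is uniform in $M$ if it is red, and uniform in $N$ otherwise.

Let $J\subset M$ be the span of the columns chosen so far, and $U\subset N$ the span of the nonred ones. Once (iii) fails for these columns it fails for $T$, so we discard such choices. Put
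$$h=\dim N/(N\cap J),\qquad \beta=\dim(N\cap J)/U,\qquad \kappa=\dim M/(N+J),$$
$$g=s+(\text{number of columns chosen})-\dim J.$$
Since $h+\kappa=\dim M/J$, we have $\kappa=g-h-s-e$. We weight each step by its probability times the factor by which it changes $q^{g\beta}$. Let $x$ be the next column.

\textbf{Case (A).} The column is not red. With probability $z^{h+\beta}$ we have $x\in U$. This raises $g$ by one, so its weight is $z^h$. A column in $(N\cap J)\setminus U$ violates (iii). With probability $1-z^h$ we have $x\notin J$, which lowers $h$ by one and keeps $g,\beta$. The step is $V$.

\textbf{Case (B).} The column is red. A column in $J$ violates (iii). With probability $1-z^\kappa$ we have $x\notin N+J$, which keeps $h,g,\beta$. With probability $z^\kappa(1-z^h)$ we have $x\in(N+J)\setminus J$. This lowers $h$ and raises $\beta$ by one, so its weight is $z^{\kappa-g}(1-z^h)$. The step is $C_{s+e}$.

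\textbf{Case (C).} An interval of size $m$ has been completed, and we enlarge $M$ and $N$. The space $N\cap J$ does not change. The step is $B^m$ for a blue interval, and the identity otherwise.

At the end, (ii) means $h=0$. We then have $g=\ell+s$, and $\dim U=n-\ell-a$ by (iii), so $\beta=\ell-k$. The walk starts at $(0,s)$ with $\beta=0$. If $s=-1$, the first column is zero and takes it to $(0,0)$ with weight $1$. Therefore
\begin{equation}\label{mat}
z^d\sum_Tq^{(\ell+s)(\ell-k)}(z)_{\ell+s}=(W^*E)(0,0),
\end{equation}
where $\ell=\ell(T)$, and $W^*$ is $W$ with each red factor replaced by $C_sC_{s+1}\cdots C_{s+m-1}$.

\subsection{Comparison of the two walks}

From the definitions,
\begin{equation}\label{RV}
(RVf)(h,g)=z^{-h}(1-z^h)(1-z^g)f(h-1,g-1)+(1-z^g)f(h,g),
\end{equation}
and the same computation for $VR$ gives
\begin{equation}\label{comm}
1-VR=z(1-RV).
\end{equation}
Let $C'_e=1-z^{-e}(1-RV)$. By (\ref{comm}), $C'_{-1}=VR$ and $V(1-RV)=z(1-RV)V$. The latter gives $V^eC'_e=RV^{e+1}$ for $e\ge0$. By induction on $m$, for both shifts,
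\begin{equation}\label{prod}
C'_sC'_{s+1}\cdots C'_{s+m-1}=V^{-s}R^mV^{m+s}.
\end{equation}

Let $f=W'E$, where $W'$ is a word in $B,V,R$, and suppose $g-h+\deg W'\ge0$. If $h\ge1$, the three term lemma at $(h-1,g)$ gives
$$(1-z^g)f(h-1,g-1)=f(h-1,g)-z^gf(h,g).$$
Substituting in (\ref{RV}) gives $(RVf)(h,g)=(C_0f)(h,g)$, and this is clear for $h=0$. Since $C_e=1-z^{-e}(1-C_0)$, we have $(C_ef)(h,g)=(C'_ef)(h,g)$ for every $e$.

Along a walk which reads $W^*$, consider $g-h$ plus the degree of the unread part. It starts at $k+s\ge0$. The steps $B,V,R$ preserve it, and the steps $C_e$ do not decrease it. So we may replace the rightmost $C_e$ by $C'_e$ without changing the total. As $C'_e$ is a combination of words of degree $0$ in $V,R$, we may repeat this until no $C_e$ remains. By (\ref{prod}),
$$(W^*E)(0,0)=(WE)(0,0).$$

Now (\ref{perm}) and (\ref{mat}) give
$$(1-z)^{n'}Z'=q^{\binom{n'}2+ab-(a+b)n'}\sum_Tq^{(\ell+s)(\ell-k)}(z)_{\ell+s}.$$
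For $s=0$ the summand is $w_0(\ell)$. For $s=-1$ the exponent in front is $\binom n2+ab-(a+b)n+1-k$. We multiply both sides by $(1-z)q^a[k]$ and use
$$(1-z)q^{a+1-k}[k]\,q^{(\ell-1)(\ell-k)}(z)_{\ell-1}=w_{-1}(\ell).$$
In both cases (\ref{Z}) completes the proof of Theorem \ref{main}. \qed

\medskip
{\bf Remark.} The equality of the two walks is an identity in $z$. Take intervals of size one, divide by $(1-z)^{n'}$, and let $z\to1$. In the matrix walk a nonred element starts a family or joins one of the $h$ families which so far end in a blue. A red element joins one of those, or one of the $\kappa$ others. Finally no family may end in a blue. So at $q=1$ the number $Z'$ is the sum of $(\ell+s)!$ over the partitions of $\overline n$ into families. This is the specialization announced after Theorem \ref{main}.

\subsection{Summing over the colorings}

We prove Theorem \ref{HL}. It is enough to do so when $q$ is a prime power. We use three classical facts about a nilpotent matrix $T$ over $\mathbb F_q$ whose Jordan type $\lambda$ has columns $l_1,l_2,\dots$.
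\begin{itemize}
\item[(a)] Its centralizer in $GL_n$ has order $a_\lambda=q^{\sum l_i^2}\prod_i(z)_{l_i-l_{i+1}}$ \cite[II (1.6)]{M}.
\item[(b)] The number of flags $0=M_0\subset\dots\subset M_p=\mathbb F_q^n$ with $\dim M_r/M_{r-1}=\alpha_r$ and $TM_r\subset M_{r-1}$ is $q^{-\sum\binom{\alpha_r}2}\langle\widetilde H_\lambda,e_\alpha\rangle$. This follows from the isomorphism of the Hall algebra with symmetric functions \cite[III (3.4)]{M}, which sends the class of type $\lambda$ to $q^{-n(\lambda)}P_\lambda(x;z)$. These functions form the basis dual to the $\widetilde H_\lambda$, and $P_{1^m}=e_m$.
\item[(c)] The number of $T$-stable subspaces whose type has columns $u_1,u_2,\dots$ is given by Birkhoff's formula \cite{Bu},
$$\prod_iq^{u_{i+1}(l_i-u_i)}\qb{l_i-u_{i+1}}{u_i-u_{i+1}}.$$
\end{itemize}

Let $\alpha$ be a composition of $n$. It cuts $\overline n$ into intervals; let $S$ be the set of $i$ such that $i,i+1$ lie in the same interval. For $G=\sum g_D\mathsf F_D$ put $\varphi_\alpha(G)=\sum_{D\supset S}g_D$. These numbers determine $G$, by inclusion--exclusion. If $G$ is symmetric, then $\varphi_\alpha(G)=\langle G,e_\alpha\rangle$, because $\omega$ acts on $G$ by complementing the sets $D$.

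Consider the quadruples $(T,M_\bullet,N_1,N_2)$, where $M_\bullet$ is a flag as in (b), $\dim N_1=b$, $\dim N_2=b+k$, and
$$TN_2\subset N_1\subset N_2,\qquad N_1\subset\im T,\qquad \ker T\subset N_2.$$
Let $\Sigma$ be the sum of $w_s(\ell(T))$ over the quadruples, divided by $|GL_n|$. We compute it in two ways.

{\bf Choosing the subspaces first.} By the Bruhat decomposition, the $GL_n$-orbits of triples $(M_\bullet,N_1,N_2)$ correspond to the colorings $c$ which weakly decrease on each interval. In the representative, $M_\bullet$ is the standard flag, $N_1$ is spanned by the blues, and $N_2$ by the blues and jokers. Let $m_1,m_2,\dots$ be the sizes of the maximal one-colored pieces of the intervals.

In the stabilizer, the entry $(i,j)$ may be nonzero when $c(i)\le c(j)$ and the interval of $i$ is not after that of $j$. A pair $i<j$ accounts for one such entry, one fewer if $c(i)>c(j)$, and one more if $i,j$ share an interval. So the stabilizer has order
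$$q^{\binom{n+1}2-\inv c+\sum\binom{\alpha_r}2}\prod_j(z)_{m_j}.$$

If $i<j$ share an interval and $i$ is blue or $j$ is red, then they share a piece. Hence the matrices $T$ which complete the triple are exactly those of Theorem \ref{main} for the pieces. Also, $\DEX(\sigma,c)\supset S$ if and only if $c$ weakly decreases on the intervals and $\sigma$ decreases on the pieces. Dividing by the stabilizers and applying Theorem \ref{main}, we obtain
$$\Sigma=q^{-kn-ab-\sum\binom{\alpha_r}2}\,\varphi_\alpha\big(G^{(s)}_{a,b,k}\big).$$

{\bf Choosing the matrix first.} Let $\nu_\lambda$ be the number of pairs $(N_1,N_2)$ for a matrix of type $\lambda$. By (b),
$$\Sigma=q^{-\sum\binom{\alpha_r}2}\sum_\lambda\frac{w_s(\ell)\,\nu_\lambda}{a_\lambda}\,\varphi_\alpha(\widetilde H_\lambda).$$
Since $\alpha$ is arbitrary,
\begin{equation}\label{G}
G^{(s)}_{a,b,k}=q^{kn+ab}\sum_\lambda\frac{w_s(\ell)\,\nu_\lambda}{a_\lambda}\,\widetilde H_\lambda.
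\end{equation}

It remains to evaluate the coefficient. The space $N_1$ is a stable subspace of $\im T$, whose type has columns $l_2,l_3,\dots$. Let $N_1$ have type $\mu$. Then $N_2$ is any subspace of dimension $b+k$ between $N_1+\ker T$ and $T^{-1}N_1$, which have dimensions $b+\ell-u_1$ and $b+\ell$. By (c) and (a),
$$\nu_\lambda=\sum_\mu\qb{u_1}{\ell-k}\prod_iq^{u_{i+1}(l_{i+1}-u_i)}\qb{l_{i+1}-u_{i+1}}{u_i-u_{i+1}},\qquad
\frac{w_0(\ell)}{a_\lambda}=q^{-k\ell-\sum l_il_{i+1}}\prod_i\qb{l_i}{l_{i+1}}.$$
Writing out the factorials shows that
$$\qb{u_1}{\ell-k}\prod_i\qb{l_i}{l_{i+1}}\qb{l_{i+1}-u_{i+1}}{u_i-u_{i+1}}=\qb\ell k\qb k{\ell-u_1}\prod_i\qb{u_i}{u_{i+1}}\qb{l_i-u_i}{l_i-l_{i+1}}.$$
With (\ref{G}) this gives the case $s=0$. For $s=-1$ use $\frac{[k]}{[\ell]}\qb\ell k=\qb{\ell-1}{k-1}$. \qed

\section{The bijection: open and closed families}

We prove Theorem \ref{bij}. A permutation is first encoded by its Foata--Zeilberger history \cite{FZ}, and the history is then played on families. The second step is akin to the insertion of Fran\c con and Viennot \cite{FV}, and the two classical maps were composed in \cite{CSZ}. Descent sets have been followed through such encodings by Chen and Fu \cite{CF} and by Liao and Zhu \cite{LZ}.

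\subsection{The history lemma}

Each $i$ is in one of five cases for $\sigma$:
\begin{center}
(A) $\sigma^{-1}(i)>i<\sigma(i)$,\qquad (B) $\sigma^{-1}(i)<i<\sigma(i)$,\\
(C) $\sigma^{-1}(i)>i>\sigma(i)$,\qquad (D) $\sigma^{-1}(i)<i>\sigma(i)$,\qquad (E) $\sigma(i)=i$.
\end{center}
The sets $X_i=\sigma(\overline i)\setminus\overline i$ and $Y_i=\overline i\setminus\sigma(\overline i)$ have a common size $h_i$. The {\bf rank} $\rho_i$ is the place of $\sigma(i)$, in increasing order, in $X_i$ if $i$ is blue and in $Y_{i-1}$ if $i$ is red.

{\bf Definition.} A {\bf history} is a sequence of $n$ cases, with a rank in each case other than (E), subject to the following. The height $h_i$ rises by one in (A), falls by one in (D), and otherwise stays the same, with $h_0=h_n=0$. We have $1\le\rho_i\le h_i$ in (A), (B), and $1\le\rho_i\le h_{i-1}$ in (C), (D).

\begin{thm} {\bf (the history lemma)}
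Permutations correspond bijectively to histories. If $i,i+1$ are both blue or both red, then $i\in\Des\sigma$ if and only if
\begin{equation}\label{rule}
\rho_{i+1}<\rho_i,\quad\text{or}\quad\rho_{i+1}=\rho_i\text{ and $i+1$ is in Case (A)}.
\end{equation}
\end{thm}

\begin{proof}
Given a history, start from $Y_0=\emptyset$ and move right. At a red $i$, remove the element of rank $\rho_i$ and call it $\sigma(i)$. Then add $i$ in Cases (A), (C). Likewise start from $X_n=\emptyset$ and move left. At a blue $i$, remove the element of rank $\rho_i$ and call it $\sigma(i)$. Then add $i$ in Cases (B), (D). The sets have sizes $h_i$, so both end up empty. With the fixed points, each value is used once, and we obtain the unique permutation with this history.

If $i,i+1$ are red, exactly $\rho_i-1$ elements of $Y_i$ are below $\sigma(i)$. If they are blue, the number of elements of $X_i$ below $\sigma(i+1)$ is $\rho_{i+1}-1$ in Case (A). It is $\rho_{i+1}$ in Case (B), where $i+1\in X_i$. This gives (\ref{rule}).
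\end{proof}

\subsection{The algorithm}

{\bf Definition.} An {\bf open registry} on $\overline i$ is like a registry, except that each family is marked open or closed, and an open family may consist of blues only. The registries are the open registries with all families closed.

\medskip
{\bf History to Registry (the direct algorithm).} Start with the empty list and insert $i=1,\dots,n$. Let $O_1,\dots,O_h$ be the open families from left to right, and let $\rho=\rho_i$.

\textbf{Case (A).} Insert an open blue family $(i)$ immediately to the left of $O_\rho$, or at the right end if $\rho=h+1$.

\textbf{Case (B).} If $O_\rho$ has no red, add $i$ to it as a blue. Otherwise close $O_\rho$ and insert an open blue family $(i)$ immediately to its left.

\textbf{Case (C).} Add $i$ to $O_\rho$ as a red.

\textbf{Case (D).} Add $i$ to $O_\rho$ as a red, and close $O_\rho$.

\textbf{Case (E).} Leave $i$ as a singlet.

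After step $i$ there are $h_i$ open families. So the result is a registry, with the colors of $\sigma$. In the first four cases, just after step $i$,
\begin{equation}\label{left}
\text{exactly $\rho_i-1$ open families lie to the left of the family of $i$.}
\end{equation}

{\bf Registry to History (the reverse algorithm).} Take any open registry on $\overline i$. If $i$ is blue, its family has no red and is therefore open. Exactly one of the following holds.

\textbf{Case (A)$'$.} $i$ is blue and alone in its family, which is last or is followed by an open family. Delete $(i)$.

\textbf{Case (B)$'$.} $i$ is blue, and is either not alone, or alone and followed by a closed family. In the first event remove $i$. In the second delete $(i)$ and open the following family, which has a red since it was closed.

\textbf{Case (C)$'$.} $i$ is red in an open family. Remove $i$.

\textbf{Case (D)$'$.} $i$ is red in a closed family. Remove $i$ and open the family.

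\textbf{Case (E)$'$.} $i$ is a singlet. Remove $i$.

In the first four cases read the rank from (\ref{left}). Each direct case lands in the corresponding primed case and is undone by it. Each primed case gives an open registry on $\overline{i-1}$ and an allowed rank, from which the direct case restores the input. So histories correspond bijectively to registries.

\medskip
{\bf The descents.} Suppose that $i,i+1$ have different colors. Then $\sigma(i)>\sigma(i+1)$ exactly when $i$ is blue, or $i$ is black and $i+1$ is red. This is the rule for registries. Two blacks give no descent on either side.

If both are red, $i+1$ joins $O_{\rho_{i+1}}$. By (\ref{left}) that family is to the left of the family of $i$ exactly when $\rho_{i+1}<\rho_i$.

If both are blue, the family of $i$ after step $i$ is $O_{\rho_i}$ and has no red. In Case (A), $i+1$ lands to its left exactly when $\rho_{i+1}\le\rho_i$. In Case (B), $i+1$ joins it if the ranks are equal, and lands to its left exactly when $\rho_{i+1}<\rho_i$.

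Later steps never reorder families. So the descents of the registry obey (\ref{rule}), and Theorem \ref{bij} is proved. \qed

\medskip
{\bf Comments.} The algorithm of \cite{O} has a property which ours lacks: it sends cycles to the segments of the registry cut out by successive minima. No bijection has both properties. The permutation $4321$ would have to go to $(14)(23)$, whose descent set is $\{2,3\}$.

\section{The code form of a permutation}

The word of addresses of a registry, together with the number of blues in each family, is a {\bf Stembridge code} \cite{St}. Its {\bf index} is the total number of blues. For a permutation, $\DEX\sigma$ is the descent set of the word obtained by subtracting $n$ from the values at blue positions. Its elements sum to $\operatorname{maj}\sigma-\operatorname{exc}\sigma$ \cite{SW}.

Liao \cite{L} also considers decorated permutations, in which some fixed points are replaced by $0$, and extended codes, which have a second unmarked letter $\infty$. There too $\DEX$ sums to $\operatorname{maj}-\operatorname{exc}$. Question 2 of \cite{L} asks for a bijection which sends $\operatorname{maj}-\operatorname{exc}$ to the major index of the code. The following gives one.

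\begin{thm}
There is an explicit bijection from permutations to Stembridge codes which sends the number of excedances to the index, the number of fixed points to the number of zeros, and $\DEX$ to the descent set of the code. It extends to a bijection from decorated permutations to extended codes which sends $\DEX$ to the descent set.
\end{thm}

\begin{proof}
We use a relabeling argument familiar from the theory of shuffles; compare \cite{BS}. Fix the number of elements of each color at each address. Regard these as {\bf seats}, which are filled in increasing order at each address.

Rank the seats first by color, with blue $<$ red $<$ black, then by address, then by their order at that address. By Theorem \ref{bij}, $\DEX\sigma$ is the set of $i$ whose seat ranks above that of $i+1$. The descent set of the code is described in the same way by a second ranking, which ignores color. The two rankings agree on seats with the same address.

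Pass from the first ranking to the second by bubble sort. Each step exchanges the ranks of two consecutively ranked seats with different addresses. If their occupants are consecutive integers, exchange the occupants too. This is an involution on the fillings, since the order at each address is kept. When the occupants move, every integer keeps its rank. When they stay, no comparison between $i$ and $i+1$ changes. So each step preserves the descent set, and the composite is the required bijection.

For a decorated permutation, give the positions of the zeros seats of their own. Rank these between blue and red in the first ranking, and give them address $\infty$ in the second.
\end{proof}

\section{Conclusions}

Families count permutations with prescribed colors, and they continue to do so when descents are prescribed as well. Over a finite field they also account for the length, and their sizes index the terms of a positive Hall--Littlewood expansion. We have not constructed graded modules with the characters $G^{(s)}_{a,b,k}$, a problem raised in \cite{LZ} for the shift $-1$.

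\begin{thebibliography}{99}

\bibitem{BS} D. Baker-Jarvis and B. Sagan, \emph{Bijective proofs of shuffle compatibility results}, Adv. Appl. Math. 113 (2020).

\bibitem{Bu} L. Butler, \emph{Subgroup lattices and symmetric functions}, Mem. Amer. Math. Soc. 112 (1994).

\bibitem{CF} J. N. Chen and S. Fu, \emph{An involution on restricted Laguerre histories and its applications}, arXiv:2208.11627.

\bibitem{CSZ} R. Clarke, E. Steingr\'\i msson and J. Zeng, \emph{New Euler--Mahonian statistics on permutations and words}, Adv. Appl. Math. 18 (1997).

\bibitem{C} S. Corteel, \emph{Crossings and alignments of permutations}, Adv. Appl. Math. 38 (2007).

\bibitem{DEHP} B. Derrida, M. Evans, V. Hakim and V. Pasquier, \emph{Exact solution of a 1D asymmetric exclusion model using a matrix formulation}, J. Phys. A 26 (1993).

\bibitem{ES} R. Ehrenborg and E. Steingr\'\i msson, \emph{The excedance set of a permutation}, Adv. Appl. Math. 24 (2000).

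\bibitem{FH} D. Foata and G.-N. Han, \emph{Fix-Mahonian calculus III; a quadruple distribution}, arXiv:math/0703454.

\bibitem{FZ} D. Foata and D. Zeilberger, \emph{Denert's permutation statistic is indeed Euler--Mahonian}, Stud. Appl. Math. 83 (1990).

\bibitem{FV} J. Fran\c con and G. Viennot, \emph{Permutations selon leurs pics, creux, doubles mont\'ees et double descentes, nombres d'Euler et nombres de Genocchi}, Discrete Math. 28 (1979).

\bibitem{H} J. Haglund, \emph{$q$-rook polynomials and matrices over finite fields}, Adv. Appl. Math. 20 (1998).

\bibitem{HRS} J. Haglund, B. Rhoades and M. Shimozono, \emph{Ordered set partitions, generalized coinvariant algebras, and the Delta conjecture}, Adv. Math. 329 (2018).

\bibitem{INV} A. Iraci, P. Nadeau and A. Vanden Wyngaerd, \emph{Smirnov words and the Delta conjectures}, Adv. Math. 452 (2024).

\bibitem{J} Y. Jiang, \emph{A flag refinement of the $h^*$-formula for the hypersimplices}, arXiv:2610.07451.

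\bibitem{K} Donghyun Kim, \emph{A combinatorial formula for the Ehrhart $h^*$-vector of the hypersimplex}, arXiv:1810.02255.

\bibitem{KZ} Dongsu Kim and J. Zeng, \emph{A new decomposition of derangements}, J. Combin. Theory Ser. A 96 (2001).

\bibitem{L} H.-C. Liao, \emph{Stembridge codes, permutahedral varieties, and their extensions}, arXiv:2403.10577.

\bibitem{LZ} H.-C. Liao and H. Zhu, \emph{Bicolored Eulerian quasisymmetric functions, affine lengths, and Theta operators}, arXiv:2610.19363.

\bibitem{M} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford, 1995.

\bibitem{Me} A. Mellit, \emph{Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers}, Ann. of Math. 192 (2020).

\bibitem{O} A. Ocneanu, \emph{On the inner structure of a permutation: bicolored partitions and Eulerians, trees and primitives}, arXiv:1304.1263.

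\bibitem{SW} J. Shareshian and M. Wachs, \emph{Eulerian quasisymmetric functions}, Adv. Math. 225 (2010).

\bibitem{St} J. Stembridge, \emph{Eulerian numbers, tableaux, and the Betti numbers of a toric variety}, Discrete Math. 99 (1992).

\bibitem{W} L. Williams, \emph{Enumeration of totally positive Grassmann cells}, Adv. Math. 190 (2005).

\end{thebibliography}

\end{document}
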